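\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\tE}{\widetilde{\mathcal E}}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tL}{\widetilde L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\U}{\mathrm{USC}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title{\sc A Direct Solution of the Martingale Problem under Nonlinear Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of Guo, Pan and Peng that the martingale
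problem for a fully nonlinear generator, dominated by a sublinear one, is solved
by a time-consistent nonlinear expectation. The expectation is an explicit
infimum over test functions and partitions. The proof uses neither the PDE of
the generator nor stochastic integrals, and the generator need only be
continuous.

Under the comparison principle on which the original proof rests, our
conditional expectations preserve the original space of random variables and
coincide with the original ones. An example shows that, under the original
H\"older condition alone, a larger range is unavoidable.

\smallskip\noindent
{\em MSC2020 subject classification\/}: 60G65, 60G44, 35D40.
\end{abstract}

\section{Introduction}

\subsection{Background}

A nonlinear expectation is a monotone functional on random variables that
preserves constants. The basic example is Peng's sublinear $G$-expectation $\E$
\cite{P10}. Under $\E$ the canonical process $Z=(X,y)$ is a generalized
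$G$-Brownian motion: $X$ has uncertain covariance, $y$ has uncertain velocity,
and a sublinear function $G(p,A)$ describes the uncertainty. The natural domain
of $\E$ is the completion $\cH$ of the cylinder functions under $\E[|\cdot|]$.
On this space $\E$ is the upper expectation of a weakly compact set of
probability measures \cite{DHP11}.

\subsection{The martingale problem with $\tG$}

\paragraph{Problem formulation}
Let $\tG(z,p,A)$ be a state-dependent function, not necessarily convex, whose
increments in $(p,A)$ are dominated by $G$. Guo, Pan and Peng \cite{GPP}
posed the following analogue of the Stroock--Varadhan problem: find
time-consistent conditional expectations $\{\tE_t\}$ on $\cH$ under which
\[
M^\varphi_{0,t}=\varphi(Z_t)-\varphi(Z_0)
 -\int_0^t\tG\big(Z_\theta,D_y\varphi(Z_\theta),D_x^2\varphi(Z_\theta)\big)\,d\theta
\]
is a martingale for every $\varphi\in C_0^\infty(\R^{2d})$. Their main result,
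Theorem~10 in the arXiv version, asserts that a solution exists.

\paragraph{Idea of the proof}
Regard the increments $M^\varphi_{s,t}$ as contracts that cost nothing, and
value a claim by its $G$-expectation after the best hedge:
\[
J_{s,t}[\xi]=\inf_\varphi\E_s[\xi-M^\varphi_{s,t}].
\]
Domination says that each contract is its own best hedge, so
$J_{s,t}[M^\psi_{s,t}]=0$. Revising the hedge at an intermediate time can only
lower the value. Hence the iterates of $J$ decrease as the partition is refined,
and their limit is time consistent. The martingale property holds exactly for
every partition, so no error has to be estimated in the limit.

\paragraph{Range of the conditional expectations}
Our $\tE_t$ is defined on a cone $\cH^*\supset\cH$ generated by upper
semicontinuous functions, and maps this cone into itself. In \cite{GPP} the
operators are built from a PDE, for which a comparison principle is needed, and
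they map $\cH$ into $\cH$. Whenever that principle holds, so do ours, and the
two constructions agree (Theorem~\ref{thm:pde}). The H\"older condition
accompanying Theorem~10 of \cite{GPP} does not suffice for this: it can happen
that no dominated solution preserves $\cH$ (Proposition~\ref{prop:ex}).

\paragraph{This work vs.\ related work}
The proof in \cite{GPP} first solves the fully nonlinear PDE by comparison and
Perron's method. It then establishes a Feynman--Kac formula with running cost,
applies it to quadratic functions, passes to stochastic integrals through step
processes, and concludes with It\^o's formula. Our proof of
Theorem~\ref{thm:main} needs none of these steps. Criens and Niemann \cite{CN}
treat sublinear, path-dependent generators and a restricted class of test
functions, by measurable selection and Skorokhod's existence theorem. Upper
semicontinuous value functions arise there as well.

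The idea closest to ours is the game of Imbert and Serfaty \cite{IS}, which
extends one of Kohn and Serfaty \cite{KS}. In it a player chooses a smooth
function and is charged its increment, corrected by the nonlinearity. Their
scheme is consistent up to a small error, and it converges because of a
comparison principle. We replace the opponent's move by the $G$-expectation and
integrate the nonlinearity along the path. These two changes make the scheme
exact on test functions and monotone in the partition. Monotone limits over
partitions go back to Nisio \cite{N76}; see also \cite{DKN}. Minimizing a risk
measure over hedges is the inf-convolution of \cite{BE}. The extension of
conditional $G$-expectations to decreasing limits is due to Hu and Peng
\cite{HP}.

\paragraph{Outline of the paper}
Section~\ref{sec:mp} constructs $\tE$ and solves the martingale problem.
Section~\ref{sec:pde}, which is not used in that proof, discusses the invariance
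of $\cH$. The Appendix proves two known lemmas on the state-independent
expectation $\E$. We do not revisit the application to $G$-SDEs in \cite{GPP}.

\section{Martingale problems}\label{sec:mp}

\subsection{$G$ and $\tG$}\label{sec:G}

Let $\Gamma\subset\mathbb S^d_+\times\R^d$ be nonempty, compact and convex,
and put
\[
G(p,A)=\sup_{(\gamma,\beta)\in\Gamma}
 \big\{\tfrac12\mathrm{tr}[\gamma A]+\langle\beta,p\rangle\big\}.
\]
Throughout, $\tG:\R^{2d}\times\R^d\times\mathbb S^d\to\R$ is continuous,
$\tG(z,0,0)=0$, and
\begin{equation}
\tG(z,p,A)-\tG(z,p',A')\le G(p-p',A-A').\tag{DOM}\label{DOM}
\end{equation}
In \cite{GPP} it is further assumed that $\tG$ is positively homogeneous in
$(p,A)$ and that, for some $C$, $l$ and $\alpha\in(0,1]$,
\begin{equation}\label{holder}
|\tG(z,p,A)-\tG(\bar z,p,A)|\le
C(1+|A|)(1+|z|^l+|\bar z|^l)\big[(1+|p|)|z-\bar z|\big]^\alpha .
\end{equation}
We need neither assumption.

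Let $\Omega=C([0,\infty);\R^{2d})$, with the topology of locally uniform
convergence and canonical process $Z=(X,y)$. Write $C_b^\infty$ for the smooth
functions that are bounded together with each derivative. For
$\varphi\in C_b^\infty(\R^{2d})$ set
\begin{align*}
L\varphi&=G(D_y\varphi,D_x^2\varphi),&
N^\varphi_{s,t}&=\varphi(Z_t)-\varphi(Z_s)-\int_s^tL\varphi(Z_\theta)\,d\theta,\\
\tL\varphi&=\tG(\cdot,D_y\varphi,D_x^2\varphi),&
M^\varphi_{s,t}&=\varphi(Z_t)-\varphi(Z_s)-\int_s^t\tL\varphi(Z_\theta)\,d\theta.
\end{align*}
By \eqref{DOM}, $|\tG(z,p,A)|\le c(|p|+|A|)$. Thus $M^\varphi_{s,t}$ is a
bounded continuous function on $\Omega$. Also $M^0_{s,t}=0$, and
$M^\varphi_{r,t}=M^\varphi_{r,s}+M^\varphi_{s,t}$ for $r\le s\le t$.

\subsection{The sublinear expectation $\E$}\label{sec:E}

Let $\Lip_t$ consist of the functions $f(Z_{t_1},\dots,Z_{t_k})$ with $f$
bounded Lipschitz and $t_i\le t$. If $w_0=0$, let $\omega\oplus_sw$ be the path
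equal to $\omega_\theta$ for $\theta\le s$ and to $\omega_s+w_{\theta-s}$ for
$\theta\ge s$. We use the following standard description of the generalized
$G$-Brownian motion (\cite{P10,DHP11}; see Section~\ref{app:G}). There is a
weakly compact set $\cP$ of laws of paths starting at $0$, with upper
expectation $\hE=\sup_{P\in\cP}E^P$, such that:
\begin{enumerate}
\item[(G1)] The conditional $G$-expectation of $\xi\in\Lip_t$ is
\begin{equation}\label{cond}
\E_s[\xi](\omega)=\sup_{P\in\cP}\int\xi(\omega\oplus_sw)\,P(dw).
\end{equation}
It belongs to $\Lip_s$, and $\E_r[\E_s[\xi]]=\E_r[\xi]$ for $r\le s$.
\item[(G2)] For $h\ge0$, $m\ge1$ and $P\in\cP$ we have
$\hE[|X_h|^m]\le c_mh^{m/2}$, $\hE[|y_h|^m]\le c_mh^m$, $E^P[X_h]=0$, and
\[
\hE\big[\langle p,y_h\rangle+\tfrac12\langle AX_h,X_h\rangle\big]=h\,G(p,A).
\]
\end{enumerate}

Fix a starting point $z_0$ and put $\|\xi\|=\hE[|\xi(z_0+Z)|]$. The Borel
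functions of finite norm, modulo those of norm zero, form a Banach space
\cite{DHP11}. Relations in it hold quasi-surely (q.s.). Let $\U_t$ be the cone
of bounded upper semicontinuous functions on $\Omega$ that depend only on the
path up to time $t$. Relations in $\U_t$ are meant pointwise. Taking closures in
the norm, define
\[
\cH_t=\overline{\Lip_t},\qquad \cH_t^*=\overline{\U_t},\qquad
\cH=\bigcup_t\cH_t,\qquad \cH^*=\bigcup_t\cH^*_t .
\]
Then $\cH\subset\cH^*$ is the space used in \cite{GPP}, and $\E_s$ extends to
$\cH$ by continuity.

We write $\xi_i\downarrow\xi$ if $(\xi_i)$ is a decreasing net in $\U_t$ with
bounded pointwise infimum $\xi$, so that $\xi\in\U_t$. An operator is
{\em continuous from above} if it preserves this relation. The next two lemmas
do not involve $\tG$ and are proved in the Appendix.

\begin{lemma}\label{lem:E}
Let $r\le s\le t$. Formula \eqref{cond} defines a monotone sublinear map
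$\E_s:\U_t\to\U_s$ which is continuous from above. For $\xi\in\U_t$ and
$\eta\in\U_s$,
\[
\E_s[\eta+\xi]=\eta+\E_s[\xi],\qquad \E_r[\E_s[\xi]]=\E_r[\xi].
\]
The continuous elements of $\U_t$ belong to $\cH_t$.
\end{lemma}

\begin{lemma}\label{lem:N}
$\E_s[N^\varphi_{s,t}]=0$ for all $\varphi\in C_b^\infty$ and $s\le t$.
\end{lemma}

\subsection{The nonlinear expectation $\tE$}

\subsubsection{Construction of $\tE$ from $\E$}

For $s\le t$ and $\xi\in\U_t$ define, pointwise on $\Omega$,
\begin{equation}\label{J}
J_{s,t}[\xi]=\inf_{\varphi\in C_b^\infty}\E_s[\xi-M^\varphi_{s,t}].
\end{equation}

\begin{lemma}\label{lem:J}
Let $r\le s\le t$. Then $J_{s,t}$ maps $\U_t$ into $\U_s$, and is monotone and
continuous from above. For $\psi\in C_b^\infty$, $\xi,\zeta\in\U_t$ and
$\eta\in\U_s$:
\begin{enumerate}[(i)]
\item $J_{s,t}[M^\psi_{s,t}]=0$;
\item $J_{s,t}[\eta+\xi]=\eta+J_{s,t}[\xi]$ and $J_{s,t}[\eta]=\eta$;
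\item $J_{s,t}[\xi+\zeta]\le J_{s,t}[\xi]+\E_s[\zeta]$;
\item $J_{r,s}[J_{s,t}[\xi]]\le J_{r,t}[\xi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{DOM}, $\tL\psi-\tL\varphi\le L(\psi-\varphi)$. Hence
Lemma~\ref{lem:N} gives
\[
\E_s[M^\psi_{s,t}-M^\varphi_{s,t}]\ge\E_s[N^{\psi-\varphi}_{s,t}]=0,
\]
with equality for $\varphi=\psi$. This proves (i), and $\psi=0$ gives
$J_{s,t}[0]=0$. Monotonicity, (ii) and (iii) now follow from Lemma~\ref{lem:E}.
In particular $\inf\xi\le J_{s,t}[\xi]\le\sup\xi$. Being a bounded infimum of
elements of $\U_s$, the function $J_{s,t}[\xi]$ lies in $\U_s$. Continuity from
above is inherited from $\E_s$, because two infima commute. Finally, for every
$\varphi$,
\[
J_{r,s}[J_{s,t}[\xi]]\le
\E_r\big[\E_s[\xi-M^\varphi_{s,t}]-M^\varphi_{r,s}\big]
=\E_r[\xi-M^\varphi_{r,t}],
\]
which proves (iv).
\end{proof}

For a partition $\pi=\{s=t_0<\dots<t_n=t\}$ let
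$J_\pi=J_{t_0,t_1}\circ\dots\circ J_{t_{n-1},t_n}$, the identity if $s=t$.
For $\xi\in\U_t$ define
\begin{equation}\label{def}
\tE_s[\xi]=\inf_\pi J_\pi[\xi].
\end{equation}
By (iv) and monotonicity, $J_\pi[\xi]$ decreases when $\pi$ is refined, and it
is at least $\inf\xi$. Thus $J_\pi[\xi]\downarrow\tE_s[\xi]\in\U_s$, and we may
restrict \eqref{def} to partitions containing any given point. In particular,
by (ii), $\tE_s[\xi]$ does not change if $t$ is replaced by a later time.

\subsubsection{Properties of $\tE$}

\begin{proposition}\label{prop:E}
The operators \eqref{def} extend uniquely to continuous maps
$\tE_s:\cH^*\to\cH_s^*$. For $\xi,\zeta\in\cH^*$ they satisfy:
\begin{enumerate}[(I)]
\item (Monotonicity) $\tE_s[\xi]\le\tE_s[\zeta]$ if $\xi\le\zeta$.
\item (Constant preserving) $\tE_s[\eta+\xi]=\eta+\tE_s[\xi]$ and
$\tE_s[\eta]=\eta$ for $\eta\in\cH_s^*$.
\item (Tower property) $\tE_r[\tE_s[\xi]]=\tE_r[\xi]$ for $r\le s$.
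\item (Domination) $\tE_s[\xi]-\tE_s[\zeta]\le\E_s[\xi-\zeta]$ if
$\xi,\zeta\in\cH$.
\end{enumerate}
If $\tG$ is positively homogeneous in $(p,A)$, then $\tE_s$ is positively
homogeneous.
\end{proposition}

\begin{proof}
First let $\xi,\zeta\in\U_t$ and $\eta\in\U_s$, with $t\ge s$. Properties (I)
and (II), continuity from above, and the inequality
\begin{equation}\label{dom}
\tE_s[\xi+\zeta]\le\tE_s[\xi]+\E_s[\zeta]
\end{equation}
pass from Lemma~\ref{lem:J} to each $J_\pi$, and then to the infimum. For
\eqref{dom} we use the tower property of $\E$. Homogeneity passes in the same
way, since in that case $M^{\lambda\varphi}=\lambda M^\varphi$ for
$\lambda\ge0$. Let $\pi$ and $\pi'$ range over the partitions of $[r,s]$ and
$[s,t]$. As $J_\pi$ is continuous from above,
\[
\tE_r[\xi]=\inf_\pi\inf_{\pi'}J_\pi[J_{\pi'}[\xi]]
=\inf_\pi J_\pi[\tE_s[\xi]]=\tE_r[\tE_s[\xi]],
\]
which is (III).

To extend $\tE_s$, choose continuous $\zeta_n\in\U_t$ with
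$\zeta_n\downarrow\zeta$, and put $\rho_n=(\xi-\zeta_n)^+\in\U_t$. By (I) and
\eqref{dom}, $(\tE_s[\xi]-\tE_s[\zeta_n])^+\le\E_s[\rho_n]$. The tower property
of $\E$ gives $\|\E_s[\rho_n]\|=\|\rho_n\|\le\|(\xi-\zeta)^+\|$. Since
$\tE_s[\zeta_n]\downarrow\tE_s[\zeta]$, monotone convergence under each $P$
yields
\[
\big\|(\tE_s[\xi]-\tE_s[\zeta])^+\big\|\le\|(\xi-\zeta)^+\|.
\]
Hence $\tE_s$ is Lipschitz for the norm and extends to $\cH^*$. The last
inequality persists and gives (I). The other properties follow by continuity,
with (IV) coming from \eqref{dom} on $\Lip_t$.
\end{proof}

\subsection{Solution of the martingale problem}

Since $\cH_0^*=\R$, the functional $\tE=\tE_0$ is a real-valued nonlinear
expectation on $(\Omega,\cH)$.

\begin{theorem}[Martingale problem]\label{thm:main}
Let $\tG$ be continuous, with $\tG(\cdot,0,0)=0$ and \eqref{DOM}, and let
$Z=(X,y)$ be the generalized $G$-Brownian motion. The nonlinear expectation
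$\tE$, with the conditional expectations $\{\tE_t\}_{t\ge0}$, is time consistent
and dominated by $\E$. For every $\varphi\in C_b^\infty(\R^{2d})$, in particular
for $\varphi\in C_0^\infty(\R^{2d})$, and all $0\le s\le t$,
\[
\tE_s\Big[\varphi(Z_t)-\varphi(Z_s)
-\int_s^t\tG\big(Z_\theta,D_y\varphi(Z_\theta),D^2_x\varphi(Z_\theta)\big)
\,d\theta\Big]=0 .
\]
Moreover $M^\varphi_{0,t}\in\cH_t$ and
$\tE_s[M^\varphi_{0,t}]=M^\varphi_{0,s}$, so $M^\varphi_{0,\cdot}$ is an
$\tE$-martingale.
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:E}. For a partition
$\pi=\{t_i\}$ of $[s,t]$, parts (i) and (ii) of Lemma~\ref{lem:J} give
$J_{t_i,t_{i+1}}[M^\varphi_{s,t_{i+1}}]=M^\varphi_{s,t_i}$. Thus
$J_\pi[M^\varphi_{s,t}]=0$ for every $\pi$, and so
$\tE_s[M^\varphi_{s,t}]=0$. The last assertion follows from Lemma~\ref{lem:E}
and (II).
\end{proof}

\begin{corollary}\label{cor}
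Theorem~\ref{thm:main} also holds for smooth $\varphi$ whose derivatives of
order at most two grow polynomially.
\end{corollary}

\begin{proof}
Let $\varphi_n(z)=\varphi(z)\chi(z/n)$, where $\chi\in C_0^\infty$ equals $1$ on
the unit ball. Both $|\varphi-\varphi_n|$ and $|\tL\varphi-\tL\varphi_n|$ vanish
for $|z|<n$, and so are bounded by $c(1+|z|^m)|z|/n$, with $c,m$ independent of
$n$. By (G2), $\|M^{\varphi_n}_{s,t}-M^\varphi_{s,t}\|\to0$. Now use the
continuity of $\tE_s$.
\end{proof}

\section{Invariance of $\cH$}\label{sec:pde}

\subsection{The PDE associated with $\tG$}

The construction in \cite{GPP} starts from the equation
\begin{equation}\label{pde}
\partial_tu-\tG(z,D_yu,D_x^2u)=0\quad\text{on }(0,\infty)\times\R^{2d}.
\end{equation}
Sub- and supersolutions are meant in the viscosity sense \cite{CIL}. For bounded
functions it suffices to use test functions in $C_b^\infty(\R^{1+2d})$ that
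touch globally.

\begin{definition}
{\em Comparison holds} for \eqref{pde} if $v\le w$ whenever $v$ and $-w$ are
bounded and upper semicontinuous on $[0,\infty)\times\R^{2d}$, $v$ is a
subsolution, $w$ is a supersolution, and $v(0,\cdot)\le w(0,\cdot)$.
\end{definition}

Comparison is what makes the operators of \cite{GPP} well defined and monotone.
The next theorem therefore covers every case in which their construction
applies. Step~2 of its proof is the standard argument of \cite{BS}.

\begin{theorem}\label{thm:pde}
Suppose that comparison holds. Then $\tE_s$ maps $\cH$ into $\cH_s$. For
$f\in C_b(\R^{2d})$ we have $\tE_s[f(Z_{s+h})]=u(h,Z_s)$, where $u$ is the unique
bounded continuous viscosity solution of \eqref{pde} with $u(0,\cdot)=f$. On
$\cH$, the operators $\tE_s$ are those of \cite{GPP}.
\end{theorem}

\begin{proof}
{\bf Step 1.} For bounded upper semicontinuous $f$, define $\cT_hf$ by the
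pointwise identity $\cT_hf(Z_0)=\tE_0[f(Z_h)]$. In \eqref{cond} and \eqref{J}
the path before time $s$ is only a parameter, and $M^\varphi_{s,s+h}$ is the
time shift of $M^\varphi_{0,h}$. Apply this to each factor of $J_\pi$ and take
the infimum over $\pi$. For bounded upper semicontinuous $f$ and
$t_1,\dots,t_k\le s$ we obtain
\begin{equation}\label{markov}
\tE_s[f(Z_{t_1},\dots,Z_{t_k},Z_{s+h})]
=\cT_h[f(a,\cdot)](Z_s)\big|_{a=(Z_{t_1},\dots,Z_{t_k})}.
\end{equation}
The tower property then gives $\cT_{h+t}=\cT_h\cT_t$. For continuous
$\xi,\zeta\in\U_h$, \eqref{dom} gives, pointwise,
\begin{equation}\label{contr}
|\tE_0[\xi]-\tE_0[\zeta]|\le\E_0[|\xi-\zeta|].
\end{equation}
Let $f\in C_b(\R^{2d})$ and $\phi\in C_b^\infty(\R^{1+2d})$. Use \eqref{contr}
to compare $f(Z_h)$ with $f(Z_0)$, and $\phi(t,Z_h)$ with
$\phi(t,Z_0)+h\tL\phi(t,Z_0)+M^{\phi(t,\cdot)}_{0,h}$. Since $f$ and $\tL\phi$
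are bounded and continuous, and $\hE[|Z_h|]\to0$ as $h\downarrow0$, we get
\begin{equation}\label{gen}
\cT_hf(z)\to f(z),\qquad
\cT_h[\phi(t,\cdot)](z)=\phi(t,z)+h\tL\phi(t,z)+o(h),
\end{equation}
locally uniformly in $(t,z)$.

{\bf Step 2.} Let $u(t,z)=\cT_tf(z)$, with upper and lower semicontinuous
envelopes $u^*$ and $u_*$. By \eqref{gen} both equal $f$ at time $0$. Suppose
$\phi\ge u^*$, with equality at $(t,z)$, $t>0$. Choose $(t_n,z_n)\to(t,z)$ with
$u(t_n,z_n)\to\phi(t,z)$. For $0<h<t$ and large $n$,
\[
u(t_n,z_n)=\cT_h[u(t_n-h,\cdot)](z_n)\le\cT_h[\phi(t_n-h,\cdot)](z_n).
\]
Using \eqref{gen} and letting $n\to\infty$ gives
$\phi(t,z)\le\phi(t-h,z)+h\tL\phi(t-h,z)+o(h)$. Hence
$\partial_t\phi\le\tL\phi$ at $(t,z)$, and $u^*$ is a subsolution. Reversing the
inequalities shows that $u_*$ is a supersolution. By comparison $u^*\le u_*$, so
$u$ is a continuous solution, and it is unique.

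{\bf Step 3.} Let $f(a,z)$ be bounded and continuous. Then
$\cT_h[f(a,\cdot)](z)$ is continuous in $z$ by Step~2. By \eqref{contr} and the
tightness of $\cP$ it is continuous in $a$, locally uniformly in $z$, hence
jointly continuous. So \eqref{markov} and the tower property express $\tE_s$ of
a bounded continuous cylinder function as another such function, by backward
recursion through \eqref{pde}. This recursion is the definition used in
\cite{GPP}. Such functions are dense in $\cH$ and $\tE_s$ is continuous, which
completes the proof.
\end{proof}

\subsection{An example without invariance}

The following is a variant of Girsanov's example of non-uniqueness \cite{G62}.
Take $d=2$, $z=(x_1,x_2,y_1,y_2)$, $z_0=0$, and
\begin{gather*}
\tG(z,p,A)=\tfrac12a(z)A_{11}+p_1,\qquad
a(z)=\min\big\{1,\sqrt{(|x_1|+y_2)^+}\big\},\\
G(p,A)=\tfrac12(A_{11})^++p_1+|p_2|.
\end{gather*}
Then $\tG$ is positively homogeneous, and satisfies \eqref{DOM} and
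\eqref{holder} with $\alpha=\frac12$.

\begin{proposition}\label{prop:ex}
For this pair there is no map $F:\cH\to\cH$ such that
$F[\xi]-F[\zeta]\le\E_1[\xi-\zeta]$ for all $\xi,\zeta\in\cH$ and
$F[M^\varphi_{1,2}]=0$ for all $\varphi\in C_0^\infty$.
\end{proposition}

\begin{proof}
By domination, such an $F$ is monotone and continuous, and
$F[\eta+\xi]=\eta+F[\xi]$ for $\eta\in\cH_1$. The proof of Corollary~\ref{cor}
gives $F[M^\psi_{1,2}]=0$ for all $\psi$ as in that corollary. Therefore
$F[\psi(Z_2)]\le\psi(Z_1)$ if $\tL\psi\le0$, and $F[\psi(Z_2)]\ge\psi(Z_1)$ if
$\tL\psi\ge0$.

We need two consequences of the $G$-heat equation that defines $\E$
(Section~\ref{app:G}). First, $f(y_1+t)$ is a solution, so the $y_1$-coordinate
of $Z_t$ equals $t$ q.s. Second, for $|c|\le1$ let $\omega^c_t=(0,0,t,ct)$. Since
$G(p,A)\ge p_1+cp_2$, the function $f(z+\omega^c_t)$ is a subsolution, so the
Dirac mass at $\omega^c$ belongs to $\cP$. Thus q.s.\ inequalities hold at
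$\omega^c$, and $|v(\omega^c)|\le\|v\|$. By density of the cylinder functions,
$c\mapsto v(\omega^c)$ is continuous for every $v\in\cH$. We show that this fails
for
\[
v=F[g(Z_2)],\qquad g(z)=|x_1|^{3/2}+x_1^2 .
\]

Let $c<0$. Take a smooth $\chi(x_1,y_2)$ with values in $[0,1]$, with
$\chi(0,c)=1$, and with compact support in $\{|x_1|+y_2<0,\ g<\frac18\}$. Put
\[
\psi=\tfrac18+(1-\chi)(5+2x_1^2-2y_1).
\]
On the support of $\chi$ we have $a=0$ and $\tL\psi=-2(1-\chi)\le0$. Elsewhere
$\tL\psi=2a-2\le0$. Also $\psi\ge g$ when $y_1=2$. Hence
$v(\omega^c)\le\psi(\omega_1^c)=\frac18$.

Let $c>0$, $\varepsilon=c/2$ and $\rho=(x_1^2+\varepsilon^2)^{1/4}$. Take a
smooth $\chi(y_2)$ with values in $[0,1]$, with $\chi(c)=1$, and with compact
support in $(\varepsilon,\infty)$. Put
\[
\psi=\chi(y_2)\big[\rho^3-\varepsilon^{3/2}+x_1^2+\tfrac38(2-y_1)\big].
\]
We have $\partial_{x_1}^2\rho^3\ge\frac3{4\rho}$, and $a\ge\min\{1,\rho\}$ on the
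support of $\chi$. So
$\tL\psi\ge\chi\,[\frac12a(\frac3{4\rho}+2)-\frac38]\ge0$. Also $\psi\le g$ when
$y_1=2$, because $0\le\rho^3-\varepsilon^{3/2}\le|x_1|^{3/2}$. Hence
$v(\omega^c)\ge\psi(\omega^c_1)=\frac38$, and $v(\omega^c)$ is discontinuous at
$c=0$.
\end{proof}

\section{Appendix}

\subsection{Review: the generalized $G$-Brownian motion}\label{app:G}

In \cite[Chapters II and III]{P10}, the process $Z$ started at $0$ has
stationary independent increments under $\E$, and $\E[f(z+Z_t)]$ solves the
$G$-heat equation $\partial_tu=G(D_yu,D_x^2u)$. The pair $(X_h,y_h)$ is
distributed as $(\sqrt hX_1,hy_1)$ and has all moments. Moreover
$\E[\pm X_1]=0$ and
$\E[\langle p,y_1\rangle+\frac12\langle AX_1,X_1\rangle]=G(p,A)$. These facts give
(G1) and (G2) once $\E$ is represented by a weakly compact set.

We take for $\cP$ all laws of paths from $0$ with $E^P\le\E$ on
$\bigcup_t\Lip_t$. The representation is usually stated for $X$ alone
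\cite{DHP11,P10}, so we recall why it holds for $Z$. The set $\cP$ is weakly
closed. It is tight by Kolmogorov's criterion, as
$\E[|Z_t-Z_s|^4]\le c|t-s|^2$ for $|t-s|\le1$. Given $\xi$, the Hahn--Banach
theorem provides a linear $\ell\le\E$ with $\ell(\xi)=\E[\xi]$. By the moment
bounds, the finite-dimensional marginals of $\ell$ are probability measures.
Kolmogorov's extension and continuity theorems turn them into an element of
$\cP$. Truncation extends the representation to cylinder functions of polynomial
growth.

\subsection{Proofs of Lemmas \ref{lem:E} and \ref{lem:N}}

\begin{proof}[Proof of Lemma \ref{lem:E}]
Monotonicity, sublinearity and the identity for $\eta+\xi$ are immediate from
\eqref{cond}. Let $\xi_i\downarrow\xi$ and fix $\omega$. The functions
$\Phi_i(P)=\int\xi_i(\omega\oplus_sw)P(dw)$ are upper semicontinuous on $\cP$.
They decrease to $\int\xi(\omega\oplus_sw)P(dw)$, since by the Lindel\"of
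property the net contains a decreasing sequence with infimum $\xi$. If
$c>\E_s[\xi](\omega)$, the compact sets $\{\Phi_i\ge c\}$ decrease to the empty
set, so one of them is empty. Hence $\E_s[\xi_i]$ decreases to $\E_s[\xi]$.

By (G1), the properties $\E_s[\xi]\in\U_s$, $\E_r[\E_s[\xi]]=\E_r[\xi]$ and
$\xi\in\cH_t$ hold for $\xi\in\Lip_t$. Consider uniformly bounded convergence
that is uniform on compact sets. It preserves upper semicontinuity. As $\cP$ is
tight and $\oplus_s$ is continuous, it is preserved by \eqref{cond} and implies
convergence in norm. So the three properties pass to bounded continuous cylinder
functions. They then pass to every continuous $\xi\in\U_t$, on replacing the path
by its polygonal interpolation at the times $kt/n$. A general $\xi\in\U_t$ is a
decreasing limit of continuous ones, and the first two properties follow by
continuity from above.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:N}]
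Let $h\le1$ and $z\in\R^{2d}$. By Taylor's formula and the Lipschitz continuity
of $L\varphi$,
\begin{multline*}
\varphi(z+Z_h)-\varphi(z)-\int_0^hL\varphi(z+Z_\theta)\,d\theta\\
=\langle D_x\varphi(z),X_h\rangle+\langle D_y\varphi(z),y_h\rangle
+\tfrac12\langle D_x^2\varphi(z)X_h,X_h\rangle-hL\varphi(z)+R,
\end{multline*}
where $|R|\le c\big(|X_h|^3+|X_h||y_h|+|y_h|^2+\int_0^h|Z_\theta|\,d\theta\big)$
and $c$ does not depend on $z$. By (G2), the right side without $R$ has upper
expectation $0$, and $\hE[|R|]\le c'h^{3/2}$. Therefore
$|\E_r[N^\varphi_{r,r+h}]|\le c'h^{3/2}$ everywhere. By Lemma~\ref{lem:E},
\[
\big|\E_s[N^\varphi_{s,r+h}]-\E_s[N^\varphi_{s,r}]\big|\le c'h^{3/2}
\qquad(r\ge s).
\]
Sum over $n$ steps of length $h=(t-s)/n$ and let $n\to\infty$.
\end{proof}

\end{document}
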